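# Greedy Decoding Tables Achieve the Space-Constrained Capacity of Phase-Change Memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-change memory (PCM) cells are programmed by heating, so a rewrite should not change too many neighboring cells. Qin, Yaakobi, and Siegel determined the capacity of a binary memory in which each rewrite changes at most $p$ of any $\beta$ contiguous cells. It equals the capacity of the $(\beta,p)$-window-weight-limited constraint.

We prove their theorem using only the pigeonhole principle and one double count. First, we fill in decoding tables greedily and show that each table serves at least half of the write requests left over by its predecessors. Then, we store the index of a suitable table in a logarithmic number of cells. The proof needs no probability, linear codes, or exponential estimates.

## I. Introduction

A binary PCM cell is switched between its two states by heat, which builds up when nearby cells are switched in quick succession. To control this effect, Jiang et al. [1] introduced *$(\alpha,\beta,p)$-constrained codes*. In such a code, any $\beta$ contiguous cells undergo at most $p$ changes during any $\alpha$ consecutive rewrites.

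Qin et al. [2] bounded the capacity $C(\alpha,\beta,p)$ of these codes for all parameters. For $\alpha=1$ they determined it exactly [2, Theorem 5]:
$$C(1,\beta,p)=C_{WWL}(\beta,p).$$
Here $C_{WWL}(\beta,p)$ is the capacity of the window-weight-limited (WWL) constraint. The difficulty lies in the lower bound, because the decoder sees only the new cell states and not which cells were changed.

The proof in [2, Appendix B] consists of five lemmas and follows covering-code arguments such as Cohen's [3]. It grows a linear code so that each new dimension squares the uncovered fraction of the space, and then uses the cosets as messages. Two other known methods can be adapted to the problem. One is the random coloring used by Ahlswede and Zhang [4] for write-efficient memories, which also underlies the domatic-number bound of Feige et al. [5]. It gives the shortest earlier argument we know. The other is Shpilka's construction of write-once memory codes [6], which rests on the leftover hash lemma.

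In this paper, we replace these tools by a single rule: *label each state with the message most often missing at the states that can reach it.* The rule and its factor $1/2$ come from approximation algorithms. It is the locally greedy heuristic of Fisher et al. [7], in the form used for sensor networks by Abrams et al. [8, Section 3]. Repeating a partial cover is standard in set covering, and recording the choice of decoder in spare cells is done in [6]. Our contribution is to observe that these ideas together prove the theorem by counting alone.

The resulting proof is shorter and more elementary than that of [2]. It is also more elementary than random coloring, but it is not shorter, since the spare cells need a paragraph of their own. We include the coloring argument in Appendix A for comparison.

Section II defines the problem. Section III gives the upper bound. Section IV constructs the tables and the codes and completes the proof.

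## II. Preliminaries

Fix positive integers $p\le\beta$. The memory has $n$ binary cells, and vectors are added modulo 2. We write $[a:b]=\{a,\ldots,b\}$ and $\boldsymbol x+\mathcal S=\{\boldsymbol x+\boldsymbol s:\boldsymbol s\in\mathcal S\}$.

**Definition 1.** A binary vector is a *$(\beta,p)$-WWL vector* if every $\beta$ consecutive positions contain at most $p$ ones. Let $\mathcal S_n$ be the set of such vectors of length $n$. The capacity of the constraint is
$$C_{WWL}(\beta,p)=\lim_{n\to\infty}\frac{\log_2|\mathcal S_n|}{n}.$$

The limit exists because $|\mathcal S_{a+b}|\le|\mathcal S_a||\mathcal S_b|$.

**Definition 2.** A *$(1,\beta,p)$-constrained code* of length $n$ has, for each write $i\ge1$, an encoder and a decoder
$$\mathcal E_i:[1:M_i]\times\{0,1\}^n\to\{0,1\}^n,\qquad \mathcal D_i:\{0,1\}^n\to[1:M_i].$$
For every message $m$ and every state $\boldsymbol u$ that can precede write $i$, they satisfy
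$$\mathcal D_i(\mathcal E_i(m,\boldsymbol u))=m,\qquad \mathcal E_i(m,\boldsymbol u)\in\boldsymbol u+\mathcal S_n.$$
The *rate* is the limiting average of $\frac1n\log_2M_i$ over the writes.

Let $C_n(1,\beta,p)$ be the supremum of the rates of codes of length $n$. The *capacity* is $C(1,\beta,p)=\lim_{n\to\infty}C_n(1,\beta,p)$, and our proof also shows that this limit exists. In [2], a write of rate $R_i$ carries $\lfloor2^{nR_i}\rfloor$ messages. That convention changes rates by less than $1/n$ and gives the same capacity.

## III. Upper Bound on the Capacity

The upper bound is the count of [2, Theorem 1], applied to a single write.

**Theorem 1.** *For all $n$, $\;C_n(1,\beta,p)\le\frac1n\log_2|\mathcal S_n|$.*

*Proof.* Fix a state $\boldsymbol u$ that can precede write $i$. The $M_i$ messages lead from $\boldsymbol u$ to distinct states, since the decoder tells them apart. All of these states lie in $\boldsymbol u+\mathcal S_n$, so $M_i\le|\mathcal S_n|$. ∎

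## IV. Lower Bound on the Capacity

In this section, we show that $k$ cells can carry all $|\mathcal S_k|$ messages on every write, provided the encoder may choose among $O(k)$ decoding tables. We then store that choice in $O(\log k)$ further cells.

### A. Greedy Decoding Tables

Let $\mathcal S\subseteq\{0,1\}^k$ be any nonempty set, and let $M=|\mathcal S|$. A *table* is a map $T:\{0,1\}^k\to[1:M]$. A *request* is a pair $(\boldsymbol x,m)\in\{0,1\}^k\times[1:M]$, which asks to write message $m$ starting from state $\boldsymbol x$. The entry $T(\boldsymbol y)$ *serves* this request if
$$\boldsymbol y\in\boldsymbol x+\mathcal S\quad\text{and}\quad T(\boldsymbol y)=m.$$

**Construction 1.** Fill in tables $T_0,T_1,\ldots$ one after another, one entry at a time. Call a request *open* if no entry chosen so far serves it. Give each entry a value that serves as many open requests as possible.

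**Example 1.** Let $\mathcal S=\{00,01,10\}$, the set of $(2,1)$-WWL vectors of length 2. There are 12 requests. Filling entries from left to right and breaking ties toward the smaller message gives the following tables.

| $\boldsymbol y$ | 00 | 01 | 10 | 11 |
|---|---|---|---|---|
| $T_0(\boldsymbol y)$ | 1 | 2 | 3 | 1 |
| $T_1(\boldsymbol y)$ | 2 | 3 | 1 | 1 |

After $T_0$, only $(10,2)$ and $(01,3)$ are open. They are served by $T_1(00)$ and $T_1(01)$, respectively.

**Lemma 1.** *Every request is served by an entry of one of $T_0,\ldots,T_{2k}$.*

*Proof.* Let $U$ be the set of requests still open once $T_j$ is complete. Let $u(\boldsymbol y)$ count those $(\boldsymbol x,m)\in U$ with $\boldsymbol y\in\boldsymbol x+\mathcal S$. These requests were open when $T_j(\boldsymbol y)$ was chosen, and at least $u(\boldsymbol y)/M$ of them ask for the same message. Hence the chosen value served at least $u(\boldsymbol y)/M$ open requests.

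Each request in $U$ is counted for exactly $|\mathcal S|=M$ vectors $\boldsymbol y$. So the number of requests newly served by $T_j$ is at least
$$\sum_{\boldsymbol y}\frac{u(\boldsymbol y)}{M}=|U|.$$
Thus each table leaves at most half of the previously open requests open. There are $2^kM\le2^{2k}$ requests, so none is open after $2k+1$ tables. ∎

### B. Space-Constrained Codes

It remains to tell the decoder which table to read. We use cells spaced $\beta$ apart, which can be rewritten freely.

**Construction 2.** Let $k\ge\beta$, $2^\ell>2k$, and $n=k+\beta\ell$. Take the tables $T_0,\ldots,T_{2^\ell-1}$ of Construction 1 for $\mathcal S=\mathcal S_k$. Cells $1,\ldots,k$ are *data cells*. Cells $k+\beta,k+2\beta,\ldots,k+\ell\beta$ are *index cells*. The remaining cells never change.

1. To write $m\in[1:|\mathcal S_k|]$ when the data cells hold $\boldsymbol x$, the encoder takes the first entry $T_j(\boldsymbol y)$ that serves $(\boldsymbol x,m)$. It stores $\boldsymbol y$ in the data cells and $j$, in binary, in the index cells.
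2. The decoder reads $\boldsymbol y$ and $j$ and outputs $T_j(\boldsymbol y)$.

**Theorem 2.** *Construction 2 gives a $(1,\beta,p)$-constrained code of rate $\frac1n\log_2|\mathcal S_k|$.*

*Proof.* By Lemma 1, the encoder always finds an entry, and the decoder then outputs $T_j(\boldsymbol y)=m$.

Consider any $\beta$ contiguous cells. If they include an index cell, they include no other index cell and no data cell, so at most $1\le p$ of them changes. Otherwise only the data cells among them can change. These lie within $\beta$ contiguous data cells, so at most $p$ of them change, because $\boldsymbol x+\boldsymbol y\in\mathcal S_k$. ∎

The two bounds now give the theorem of Qin et al.

**Theorem 3.** *For all positive integers $p\le\beta$,*
$$C(1,\beta,p)=C_{WWL}(\beta,p).$$

*Proof.* Put $\ell=\lceil\log_2(2n)\rceil$ and $k=n-\beta\ell$. Then $2^\ell>2k$, and $k\ge\beta$ for all large $n$. By Theorems 1 and 2,
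$$\frac kn\cdot\frac{\log_2|\mathcal S_k|}{k}\;\le\;C_n(1,\beta,p)\;\le\;\frac{\log_2|\mathcal S_n|}{n}.$$
Since $k/n\to1$, both sides tend to $C_{WWL}(\beta,p)$. ∎

**Remark 1.** The same encoder and decoder are used on every write, and they work from every initial state. Neither needs to know the write number.

**Remark 2.** Since $|\mathcal S_n|\le2^{\beta\ell}|\mathcal S_k|$, the code comes within $\beta\lceil\log_2(2n)\rceil$ bits per write of the upper bound. The arguments in [2] and in Appendix A lose only $\log_2n+O(1)$ bits, and [2] obtains a linear decoder. These differences do not affect the capacity.

## Appendix A

For comparison, we apply the random coloring method of [4], [5] to the present problem. The argument is not ours and is not used above.

Let $M=\lfloor|\mathcal S_n|/(2n)\rfloor$, which is positive for large $n$ because $|\mathcal S_n|\ge2^{\lfloor n/\beta\rfloor}$. Choose the entries of one table $T:\{0,1\}^n\to[1:M]$ independently and uniformly at random. For a given pair $(\boldsymbol x,m)$, the probability that no $\boldsymbol y\in\boldsymbol x+\mathcal S_n$ has $T(\boldsymbol y)=m$ is
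$$(1-1/M)^{|\mathcal S_n|}\le e^{-|\mathcal S_n|/M}\le e^{-2n}.$$
There are at most $4^n$ pairs, and $4^ne^{-2n}<1$. By the union bound, some table serves every pair. Using it as the decoder gives rate $\frac1n\log_2M$, which tends to $C_{WWL}(\beta,p)$.

## References

[1] A. Jiang, J. Bruck, and H. Li, "Constrained codes for phase-change memories," in *Proc. IEEE Information Theory Workshop*, 2010.

[2] M. Qin, E. Yaakobi, and P. H. Siegel, "Time-space constrained codes for phase-change memories," arXiv:1207.4530, 2012.

[3] G. D. Cohen, "A nonconstructive upper bound on covering radius," *IEEE Trans. Inf. Theory*, vol. 29, no. 3, pp. 352–353, 1983.

[4] R. Ahlswede and Z. Zhang, "Coding for write-efficient memory," *Information and Computation*, vol. 83, no. 1, pp. 80–97, 1989.

[5] U. Feige, M. M. Halldórsson, G. Kortsarz, and A. Srinivasan, "Approximating the domatic number," *SIAM J. Comput.*, vol. 32, no. 1, pp. 172–195, 2002.

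[6] A. Shpilka, "Capacity achieving multiwrite WOM codes," arXiv:1209.1128, 2012.

[7] M. L. Fisher, G. L. Nemhauser, and L. A. Wolsey, "An analysis of approximations for maximizing submodular set functions—II," *Mathematical Programming Study*, vol. 8, pp. 73–87, 1978.

[8] Z. Abrams, A. Goel, and S. Plotkin, "Set K-cover algorithms for energy efficient monitoring in wireless sensor networks," arXiv:cs/0311030, 2003.
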